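# The Cauchy problem for the (1+2)-dimensional Camassa–Holm equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Cauchy problem for the (1+2)-dimensional member of the Camassa–Holm hierarchy without assuming that the spectrum is constant or that the momentum has a sign. The dispersion parameter $\omega$ is arbitrary, and the data are smooth in $y$ but only $H^1\cap W^{1,1}$ in $x$. There is a unique conservative solution, which continues through wave breaking and peakon–antipeakon collisions. Its lifespan is given exactly by the slopes of the initial eigenvalues. The solution comes from a linear $\bar\partial$-problem built from the squared eigenfunctions. As an application we find the general $N$-peakon solution and a Hamiltonian for the peakon system.

## 1 Introduction

The Camassa–Holm (CH) equation [1] is an integrable model of shallow water waves. Its peakons are known explicitly [2], and its solutions can be continued past wave breaking with conservation of energy [3, 4]. Its hierarchy contains the equation [5, 6]

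$$q_t+2U_{xy}q+U_yq_x=0,\qquad q=U_x-U_{xxx}+\omega. \tag{1}$$

The extra constants $\eta,\gamma$ of [6] are removed by the shift $x\to x+\eta y+\gamma t$. We impose the boundary condition satisfied by the peakon ansatz of [6],

$$U_y|_{x=+\infty}+U_y|_{x=-\infty}=0. \tag{2}$$

With $v=-1/(2\lambda)$, the Lax pair is

$$\psi_{xx}=\Big(\frac14-\frac q{2v}\Big)\psi,\qquad D\psi=-U_y\psi_x+\tfrac12U_{xy}\psi,\qquad D=\partial_t+v\partial_y. \tag{3}$$

Eigenvalues therefore obey $v_t+vv_y=0$ and may overturn, as for the equations of Calogero and Bogoyavlenskii [7, 8].

Ivanov [6] constructed solutions of (1) by inverse scattering, assuming $q>0$ and a spectrum independent of $y$ and $t$. His $N$-peakon solutions contain $N$ arbitrary functions, whereas the Cauchy data contain $2N$. Hodograph transformations, symmetry reductions and further special solutions of (1) and related equations are given in [9–11]. Non-isospectral peakons in one space dimension are treated in [12]. Recent well-posedness results such as [13] concern other two-dimensional CH models. We know of no published existence theorem for (1) with general data. Theorem 1 below gives existence, uniqueness and the exact lifespan.

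The proof uses several known ideas:

- the square root of the Lagrangian Jacobian as an unknown [14];
- the canonical-system form of an indefinite spectral problem [15];
- solution by splitting and $\bar\partial$-dressing [16, 17], with non-analytic extensions as in [18];
- the positivity conditions of Virozub–Matsaev and Mourre [19, 20], and a vanishing lemma in the spirit of [21].

## 2 Conservative solutions

Put $u=U_x+\omega$, $V=U_y$ and $w=u+u_x$, so that $V_x=u_y$ and $q=w-w_x$. Applying $1-\partial_x$ shows that, for smooth decaying fields, (1) is equivalent to

$$w_t+(Vw)_x+\tfrac12\Pi_y=0,\qquad \Pi-\Pi_x=w^2. \tag{4}$$

Let $X(\xi,y,t)$ be the flow of $V$, and let $\alpha=\sqrt{X_\xi}$, $\beta=\alpha\,w(X)$. We take $\alpha,\beta$ as unknowns and allow $\alpha$ to vanish.

Let $\mathcal X$ be the affine Banach space of pairs $Z=(z,h)$, where $z\in\mathbb R$, $h=(\alpha,-\beta)^T$ and $\alpha-1,\ \beta-\omega\in L^1\cap L^2(\mathbb R)$. Define

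$$X=\xi+z+\tfrac12\int\operatorname{sgn}(\xi-\xi')(\alpha^2-1)\,d\xi',$$
$$u=\int_{-\infty}^\xi e^{X(\xi')-X(\xi)}\alpha\beta\,d\xi',\qquad \Pi=\int_\xi^\infty e^{X(\xi)-X(\xi')}\beta^2\,d\xi'.$$

Then $u-\omega,\ \Pi-\omega^2\in L^1\cap L^\infty$. A dot denotes the derivative in a direction $\dot Z$. Set

$$\mathcal N[\dot Z]=\begin{pmatrix}n&s\\ r&-n\end{pmatrix},\qquad s=\dot X,\quad n=\dot u+u\dot X,\quad r=\dot\Pi-\Pi\dot X.$$

These entries are the unique bounded solutions of

$$s_\xi+\alpha^2s=(\alpha^2)^{\boldsymbol\cdot}+\alpha^2\dot X,\quad n_\xi+\alpha^2n=(\alpha\beta)^{\boldsymbol\cdot}+\alpha\beta s,\quad r_\xi-\alpha^2r=-(\beta^2)^{\boldsymbol\cdot}+\beta^2\dot X. \tag{5}$$

The recursion operator $\mathcal R(Z)\dot Z=(0,\frac12\mathcal N[\dot Z]h)$ is bounded and is an entire function of $Z$.

Along the flow, (4) gives $2\alpha_t=V_x\alpha$ and $2\beta_t=-(\Pi_y+V_xw)\alpha$. Rewriting the derivatives at fixed $\xi$, we obtain $Z_t=\mathcal R(Z)Z_y$, that is,

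$$z_t=0,\qquad h_t=\tfrac12\mathcal N[Z_y]\,h. \tag{6}$$

The first equation is (2).

Conversely, let $Z$ solve (6) and put $V=X_t$. Then

$$u_\xi=\alpha\beta-u\alpha^2,\qquad V_\xi=u_yX_\xi-u_\xi X_y,\qquad 2(\alpha\beta)_t=\Pi_\xi X_y-\Pi_yX_\xi.$$

Thus $u$ and $V$ are functions of $x=X$. The map $X$ pushes $\alpha\beta\,d\xi$ forward to $w\,dx$, and $\beta^2d\xi$ to the measure $\nu=\Pi-\Pi_x$. Integration by parts against $\phi(X,y,t)$ shows that it pushes $(f_yX_\xi-f_\xi X_y)\,d\xi$ to $\partial_yf$, for $f=u$ and $f=\Pi$.

Hence $V_x=u_y$ and (4) hold in distributions, with $\nu$ in place of $w^2$. We have $\nu=w^2dx$ when $\alpha\ne0$ almost everywhere. Otherwise $\nu$ also records the energy concentrated by wave breaking.

The matrix $\mathcal N$ has one more $\xi$-derivative than $(h,h_y)$. By induction in (6), $h$ stays smooth on any $\xi$-interval on which the data are smooth. For smooth data the solution is therefore classical wherever $\alpha\neq0$.

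Write $(f,g)=\int fg\,d\xi$. Let $K=K(Z)$ be the operator on $L^2$ with the symmetric kernel

$$K(\xi,\xi')=\tfrac12e^{(X(\xi)-X(\xi'))/2}\alpha(\xi)\beta(\xi'),\qquad \xi<\xi'.$$

It differs from convolution with $\frac\omega2e^{-|\xi|/2}$ by a Hilbert–Schmidt operator that is entire in $Z$. Its essential spectrum is therefore the segment $\Sigma$ joining $0$ and $2\omega$. If $X=\xi$ and $f=\psi_x+\frac12\psi$, then $(Kf,f)=\frac12\int q\psi^2$, so $Kf=vf$ is the spectral problem in (3).

A *conservative solution* on $\mathbb R\times[0,T')$ is a $C^\infty$ map into $\mathcal X$ that satisfies (6) and has $\|K\|$ bounded on every strip $\mathbb R\times[0,t]$, $t<T'$.

**Theorem 1.** *Let $\omega\in\mathbb R$ and $Z_0\in C^\infty(\mathbb R;\mathcal X)$, and suppose that $K_0(y)=K(Z_0(y))$ is bounded uniformly in $y$. Define $T\in[0,\infty]$ by*

$$\frac1T=\sup\big\{0,\ -(K_0'(y)f,f)\big\}, \tag{7}$$

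*where $y\in\mathbb R$ and $f$ runs over the real unit eigenvectors of $K_0(y)$, including those in its kernel. If $T>0$, there is exactly one conservative solution on $\mathbb R\times[0,T)$ with initial value $Z_0$. There is none on $\mathbb R\times[0,T')$ for any $T'>T$.*

For a simple isolated eigenvalue $v(y)$ we have $(K_0'f,f)=v'(y)$. Uniqueness refers to the system (6), which covers classical solutions with Schwartz decay in $x$. We make no claim about arbitrary distributional solutions, or about weaker continuations after $T$.

**Example.** Let $y\mapsto u_0-\omega$ be smooth into $H^1\cap W^{1,1}$ and bounded in $H^1$. Take $z=0$, $\alpha=1$, $\beta=u_0+u_{0,x}$. The Hilbert–Schmidt norm of $K_0'$ is $\|\partial_yu_0\|_{H^1}/\sqrt2$, so

$$T\ge\frac{\sqrt2}{\sup_y\|\partial_yu_0\|_{H^1}}.$$

Equality holds for $\omega=0$ and $u_0=c(y)e^{-|x|}$ with $c$ decreasing.

If $\partial_yq_0\ge0$, the solution is global whatever the sign of $q_0$. If $\omega=0$, $u_0\not\equiv0$ and $\|u_0(\cdot,y)\|_{H^1}\to0$ as $|y|\to\infty$, then $T<\infty$, because an extreme eigenvalue must have negative slope somewhere.

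## 3 Squared solutions

In this section $Z$ may be complex. Let

$$\sigma=\operatorname{diag}(1,-1),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad h^\perp=-h^TJ=(\beta,\alpha).$$

The Lagrangian form of the Lax pair is $\Psi_\xi=L\Psi$, $D\Psi=M[Z_y]\Psi$, where

$$L=-\tfrac12\alpha^2\sigma+\frac1{2v}hh^\perp,\qquad M[\dot Z]=\tfrac12\big(\mathcal N[\dot Z]-v\dot X\sigma\big).$$

Indeed, for all $Z$ and $\dot Z$,

$$M_\xi=[L,M]+dL\big[(\mathcal R+v)\dot Z\big]. \tag{8}$$

The coefficients of $v$ and $v^{-1}$ in (8) agree identically, and the coefficient of $v^0$ is (5).

Let $L_\infty$ be the value of $L$ at $h_\infty=(1,-\omega)^T$. Then $L_\infty^2=\kappa^2I$ with $\kappa^2=\frac14-\frac\omega{2v}$. For $v\notin\Sigma$ we choose the root with $\operatorname{Re}\kappa>0$. It satisfies $\operatorname{Re}\kappa\ge\operatorname{dist}(v,\Sigma)/(8|v\kappa|)$.

Since $L-L_\infty\in L^1$, Levinson's theorem [22, Ch. 3] gives solutions $\Psi_\pm$ that decay exponentially at $\pm\infty$. Solutions independent of $\Psi_\pm$ grow there. Define the column of $L^2$ functions

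$$\ell_\xi=\big(\alpha\,e^{(X-X(\xi))/2}1_{(-\infty,\xi)},\ \beta\,e^{(X(\xi)-X)/2}1_{(\xi,\infty)}\big)^T.$$

Then $\Psi(\xi)=(\ell_\xi,f)$ is the bounded solution of $\Psi_\xi=-\frac12\alpha^2\sigma\Psi+hf$, and $Kf=\frac12h^\perp\Psi$. For $v\notin\Sigma$, eigenvectors of $K$ therefore correspond to bounded solutions of $\Psi_\xi=L\Psi$.

Now let $v\notin\operatorname{spec}K$. Let $P_\pm(\xi)$ be the complementary projections onto $\Psi_\pm(\xi)$, let $S=P_+-P_-$, and let $\Phi(\xi,\xi')$ be the transfer matrix. The bounded Green function is

$$\mathcal G(\xi,\xi')=\pm P_\pm(\xi)\Phi(\xi,\xi')\quad\text{for }\pm(\xi-\xi')>0.$$

Solving $\Psi_\xi=L\Psi+\mathfrak f$ for the unknown $f=h^\perp\Psi/(2v)$ gives

$$\mathcal G=\mathcal G_0+\tfrac12\big(\ell_\xi,(v-K)^{-1}\ell_{\xi'}^T\big)J,\qquad S=\sigma+\big(\ell_\xi,(v-K)^{-1}\ell_\xi^T\big)J, \tag{9}$$

where $\mathcal G_0$ is the Green function of $\partial_\xi+\frac12\alpha^2\sigma$.

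Call a quantity *tame* if it is at most $C(1+\|(v-K)^{-1}\|)^m$, with $C,m$ uniform on bounded sets of $Z$. Let $\mathcal B$ be the Banach algebra of bounded functions whose $\xi$-derivative lies in $L^1$.

**Lemma 1.** *For $v\notin\operatorname{spec}K$ there is a unique traceless matrix $\Theta=\Theta[\dot Z]$ over $\mathcal B$ with*

$$\Theta_\xi=[L,\Theta]+\dot L,\qquad \Theta(+\infty)+\Theta(-\infty)=2\dot zL_\infty. \tag{10}$$

*It is holomorphic in $(Z,v)$, including at $v=\infty$. It and all its derivatives are tame. Moreover:*

*(a) $\Theta(\pm\infty)$ are multiples of $L_\infty$, and $\Theta=-\frac12\dot X\sigma$ at $v=\infty$;*

*(b) the connection $d-\Theta$ in the variable $Z$ is flat;*

*(c) $\dot S=[\Theta,S]$ and $\dot\Phi(\xi,\xi')=\Theta(\xi)\Phi-\Phi\,\Theta(\xi')$;*

*(d) $\Theta[(\mathcal R+v)\dot Z]=M[\dot Z]$.*

*Proof.* The traceless solutions of $Y_\xi=[L,Y]$ are spanned by $S$ and the squared solutions $\Psi_\pm\Psi_\pm^\perp$. The bounded ones are the multiples of $S$, and $S(\pm\infty)=S_\infty=-L_\infty/\kappa$. This proves uniqueness.

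Splitting $\dot L$ by $P_\pm$ gives the solution

$$\Theta=\Big(-\kappa\dot z+\tfrac14\int\operatorname{sgn}(\xi-\xi')\operatorname{tr}(S\dot L)\,d\xi'\Big)S(\xi)-\int\operatorname{sgn}(\xi-\xi')\,\mathcal G(\xi,\xi')\dot L(\xi')\mathcal G(\xi',\xi)\,d\xi'.$$

By (9), $\sup|\mathcal G|$ is tame. The Green function of $L_\infty$ is $\mathcal G_\infty=\frac12(\operatorname{sgn}(\xi-\xi')+S_\infty)e^{-\kappa|\xi-\xi'|}$. Its $L^1$ norm is tame because $\Sigma\subset\operatorname{spec}K$. The identity $\mathcal G=\mathcal G_\infty+\mathcal G_\infty(L-L_\infty)\mathcal G$ then shows that $\sup_{\xi'}\|\mathcal G(\cdot,\xi')\|_{L^1}$ and $\|S-S_\infty\|_{L^1}$ are tame.

So the last integral is tame in $L^1\cap L^\infty$. The differential equations for this integral and for $S$ now show that $\Theta$ is tame in $\mathcal B$. Holomorphy and (a) follow from the formula. The resolvent norm at most doubles within a distance $c(1+\|(v-K)^{-1}\|)^{-1}$ of $(Z,v)$, so Cauchy's inequalities bound the derivatives.

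Differentiating (10) shows that the curvature solves the homogeneous version of (10). So does $\dot S-[\Theta,S]$. Both therefore vanish. The formula for $\dot\Phi$ is variation of constants. Finally, (d) follows from (8) and $M(\pm\infty)=v\dot X(\pm\infty)L_\infty$. ∎

## 4 Construction of the solution

We first work on a rectangle $|y|\le Y$, $0\le t\le t_1<T$. Put $R=1+\sup\|K_0\|$ and write $v=a+ib$.

By Borel's lemma, $Z_0$ has a smooth extension to $\mathbb C$ that commutes with conjugation and whose $\bar\partial$-derivative vanishes to infinite order on $\mathbb R$. Take smooth, even, compactly supported cutoffs $0\le\chi_j\le1$. Let $\chi_1=1$ on $[0,R+1]$, $\chi_2=1$ near $0$, and $\operatorname{supp}\chi_2\subset[-1,1]$. Set

$$\tilde Z(v,y,t)=Z_0\big(y-t\zeta(v)\big),\qquad \zeta(v)=\chi_1(|v|)\big(a+ib\,\chi_2(b/\varepsilon)\big).$$

A tilde marks quantities evaluated at $\tilde Z$. Note that $\tilde Z=Z_0(y)$ for $v=0$ and for large $v$. Near $[-R,R]$ we have $\zeta=v$, so $\bar\partial\tilde Z$ and $D\tilde Z$ are $O(|b|^\infty)$ there, with all derivatives. Here and below $\bar\partial=\partial/\partial\bar v$.

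**Lemma 2.** *For small $\varepsilon$, the operator $v-\tilde K$ is invertible off $[-R,R]$, and its inverse is $O(1/|b|)$ near that segment. If $|a|\le R$, $0<|b|\le\varepsilon$ and $e=(v-\tilde K)f$, then*

$$b^{-1}\operatorname{Im}(e,\bar f)\ge\tfrac\delta2\|f\|^2-C\|e\|^2 \tag{11}$$

*with constants $\delta,C>0$.*

*Proof.* For $y'$ in a compact interval, $|a|\le R$ and $0\le\tau\le t_1$, we claim that

$$1+\tau K_0'(y')+C\big(a-K_0(y')\big)^2\ge\delta \tag{12}$$

for some $C,\delta>0$. Otherwise there are convergent parameters and real unit vectors $f_j\rightharpoonup f$ that violate (12) with $C=j$, $\delta=1/j$. In the limit $K_0f=af$. Since $K_0'$ is compact, we get $0\ge1+\tau(K_0'f,f)\ge1-t_1/T$, a contradiction.

For $|a|\le R$, $|b|\le\varepsilon$ and $y'=y-ta$,

$$v-\tilde K=a-K_0(y')+ib\big(1+t\chi_2K_0'(y')\big)+O(b^2).$$

In particular $\|(a-K_0)f\|\le\|e\|+C|b|\|f\|$. Together with (12) this gives (11), and hence $\|f\|\le C\|e\|/|b|$. The operator is Fredholm of index zero, so it is invertible.

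For $|b|\ge\varepsilon$, the operator $\tilde K$ is self-adjoint. For $|b|\le\varepsilon$ and $|a|\ge R$, we have $\|\tilde K\|\le R-\frac12$. ∎

By Lemmas 1 and 2, the matrices

$$\mathcal A=\tilde\Theta[\bar\partial\tilde Z],\qquad \mathcal D=\tilde\Theta[D\tilde Z]$$

extend by zero on $[-R,R]$ to smooth functions of $(v,y,t)$ with values in $\mathcal B$. The matrix $\mathcal A$ has compact support in $v$, and $\mathcal A(\bar v)=\overline{\mathcal A(v)}$. By (10) and Lemma 1(b), the operators

$$\partial_\xi-\tilde L,\qquad \bar\partial-\mathcal A,\qquad D-\mathcal D \tag{13}$$

commute for $v\neq0$. We solve the linear problem

$$\bar\partial H=-H\mathcal A,\qquad H\to I\quad(v\to\infty). \tag{14}$$

At $\xi=\pm\infty$ its solution is explicit. There $\mathcal A=\theta_\pm L_\infty$ with $\theta_++\theta_-=2\bar\partial\tilde z$. Let $\phi_\pm$ be the decaying solution of $\bar\partial\phi_\pm=-\theta_\pm/v$, and let $c_\pm=\lim_{v\to\infty}v\phi_\pm\in\mathbb R$. Then

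$$H(\pm\infty)=e^{c_\pm\sigma/2}\exp(\phi_\pm vL_\infty),\qquad c_++c_-=2\big(\tilde z|_{v=0}-\tilde z|_{v=\infty}\big)=0. \tag{15}$$

The second identity is the Cauchy–Pompeiu formula.

**Lemma 3.** *For every $\xi\in[-\infty,\infty]$, a row vector $g(v)$ with $\bar\partial g=-g\mathcal A$ and $g(\infty)=0$ vanishes.*

*Proof.* At $\xi=\pm\infty$, apply Liouville's theorem to $gH^{-1}$. The equivalent integral equation is Fredholm of index zero, so the claim also holds for all large $|\xi|$.

Now fix a finite $\xi$. We may assume $g(\bar v)=\overline{g(v)}$. Put $e=g\tilde\ell_\xi$, $f=(v-\tilde K)^{-1}e$ and

$$F=g\tilde SJ^{-1}g^T=2g_1g_2+(e,f).$$

By Lemma 1(c) and $J\mathcal AJ^{-1}=-\mathcal A^T$, the function $F$ is holomorphic off $[-R,R]$. It is real on the rest of the real axis and is $O(v^{-2})$ at infinity.

Since $\bar e=e+O(b)$, inequality (11) gives

$$\operatorname{Im}F\le b\big(C-\tfrac\delta4\|f\|^2\big),\qquad |a|\le R,\quad 0<b\le\varepsilon. \tag{16}$$

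By the maximum principle, $\operatorname{Im}F\le0$ in the upper half-plane. A nonzero function with a zero of order at least two at infinity cannot have this property. Hence $F\equiv0$, and (16) shows that $\|f\|$ is bounded near $v=0$.

The function $F$ is a nonzero multiple of $(g\tilde\Psi_+)(g\tilde\Psi_-)$. So at each nonreal $v$ one of the vectors $g\tilde P_\pm$ vanishes. Both solve the same $\bar\partial$-equation as $g$, and a solution that vanishes on an open set vanishes throughout the half-plane. Thus one of them vanishes identically, in both half-planes by symmetry. Suppose $g=g\tilde P_+$. The other case is the same with $\xi'$ near $+\infty$.

Take $\xi'<\xi$ near $-\infty$ and put $g^\sharp=g\tilde\Phi(\xi,\xi')$. By Lemma 1(c), $\bar\partial g^\sharp=-g^\sharp\mathcal A(\xi')$ for $v\ne0$, and $g^\sharp(\infty)=0$. For nonreal $v$, (9) gives

$$g^\sharp=g\tilde{\mathcal G}(\xi,\xi')=g\tilde{\mathcal G}_0+\tfrac12(f,\tilde\ell_{\xi'}^T)J.$$

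This is bounded near $v=0$, so the singularity there is removable. The claim at $\xi'$ gives $g^\sharp=0$, and therefore $g=0$. ∎

By the Fredholm alternative, (14) has a unique solution. The inverse of the integral operator is uniformly bounded, because $\xi\in[-\infty,\infty]$ and $(y,t)$ range over a compact set. By Sobolev embedding in $(v,y,t)$, every derivative of $\mathcal A_\xi$ in these variables has a supremum that is integrable in $\xi$. Differentiating the equation and using elliptic regularity, we find that $H$ is smooth in $(v,y,t)$ with values in $\mathcal B$. Also $\det H=1$ and $H(\bar v)=\overline{H(v)}$. In what follows, $H(0)$ denotes the value at $v=0$.

**The fields.** Conjugation by $H$ turns the second operator in (13) into $\bar\partial$. Hence $H_\xi H^{-1}+H\tilde LH^{-1}$ is holomorphic for $v\ne0$, with at most a simple pole at $0$. By Liouville's theorem,

$$H_\xi H^{-1}+H\tilde LH^{-1}=-\tfrac12\alpha_0^2\sigma+\frac1{2v}h^\flat h^{\flat\perp},\qquad h^\flat=H(0)h_0.$$

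Expand $H=I+H_1/v+\dots$ at infinity and put $\rho=1+2(H_1)_{12}$. The $(1,2)$ entry at order $1/v$ reads

$$\rho_\xi+\alpha_0^2\rho=(\alpha^\flat)^2.$$

Thus $e^{X_0}\rho$ is nondecreasing in $\xi$. By (15), $\rho(\pm\infty)=e^{c_\pm}$. It follows that $\rho>0$ and $\ln\rho\in\mathcal B$. Define

$$G=\rho^{-\sigma/2}H,\qquad h=G(0)h_0,\qquad X=X_0+\ln\rho,\qquad Z=(z_0,h). \tag{17}$$

Then $X_\xi=\alpha^2$ and

$$G_\xi G^{-1}+G\tilde LG^{-1}=L(h). \tag{18}$$

We check that $Z\in\mathcal X$. The vector $h^*=G(0)h_\infty$ is bounded, and by (15) it tends to $h_\infty$ at both ends. Also $h-h^*\in L^1\cap L^2$. For large $v$, (18) gives $L(h^*)-GL_\infty G^{-1}\in L^1\cap L^\infty$. Taking determinants for two values of $v$, we obtain

$$(\alpha^*)^4-1\in L^1,\qquad (\alpha^*)^3\beta^*-\omega\in L^1.$$

The map $(\alpha,\beta)\mapsto(\alpha^4,\alpha^3\beta)$ is a local diffeomorphism at $(1,\omega)$, so $h^*-h_\infty\in L^1\cap L^\infty$. Every term here depends smoothly on $(y,t)$ in the norm stated. Hence $Z$ is smooth into $\mathcal X$. Since $c_++c_-=0$, the function $X$ in (17) is the one attached to $Z$ in Section 2.

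**The equation.** Put $M=(DG)G^{-1}+G\mathcal DG^{-1}$. By (13), $M$ is entire in $v$, and $M_\xi=[L,M]+DL$. By Lemma 1(a), $M/v\to-\frac12X_y\sigma$ as $v\to\infty$. Therefore

$$M=\tfrac12(\mathcal N-vX_y\sigma),\qquad \mathcal N=2G_t(0)G(0)^{-1},$$

and $h_t=\frac12\mathcal Nh$. The coefficient of $v^0$ in $M_\xi=[L,M]+DL$ says that the bounded traceless matrix $\mathcal N$ satisfies (5) with $\dot Z=Z_y$. So $\mathcal N=\mathcal N[Z_y]$, and (6) holds. At $t=0$ we have $\mathcal A=0$, and hence $Z=Z_0$.

For real $|v|>R$, (18) and Lemma 2 show that $\Psi_\xi=L\Psi$ has no nonzero bounded solution. Hence $\|K(Z)\|\le R$. By the local uniqueness proved next, the solutions on different rectangles patch together to a conservative solution on $\mathbb R\times[0,T)$.

## 5 Uniqueness and lifespan

**Uniqueness.** Let $Z^{(1)},Z^{(2)}$ solve (6) in a triangle $|y-y_*|\le R(t_*-t)$, $0\le t\le t_*$, where $R$ is now chosen so that $\|K\|\le R-1$ for both. Choose $\tau>0$ with $\tau\|K_y\|\le\frac12$ for both solutions in the triangle. It suffices to show that agreement at a time $t_0$ implies agreement at each point $(y,t)$ of the triangle with $t_0\le t\le t_0+\tau$.

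Let $F(v)$ be the parallel transport of $d-\Theta$ at fixed $y$, from $Z^{(2)}(y,t)$ back to time $t_0$ and then forward to $Z^{(1)}(y,t)$. It is holomorphic off $[1-R,R-1]$, and by Lemma 1(a),

$$F(\infty)=e^{-(X^{(1)}-X^{(2)})\sigma/2}.$$

Extend both solutions to complex $y$ by Taylor polynomials of a large degree $k$ in $\operatorname{Im}y$. Let $|a|\le R$ and let $b\neq0$ be small. At the points $(y-vt'',t')$ with $t_0\le t'\le t$ and $0\le t''\le t-t'$, we have

$$b^{-1}\operatorname{Im}(v-K)=1+t''K_y+O(b)\ge\tfrac14.$$

The resolvent therefore exists at all these points and is $O(1/|b|)$.

By flatness, we may deform each vertical path into a path at time $t_0$, common to both solutions, followed by the complex characteristic $t''=t-t'$. The common part cancels. So $F=F_1F_2^{-1}$, where $F_j$ is the transport along the characteristic for $Z^{(j)}$.

Along the characteristic, the derivative of the extended solution is $(\mathcal R+v)Z_y+O(|b|^k)$. For $k$ large, Lemma 1(d) and tameness give

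$$\frac{dF_j}{dt'}=\big(M[Z_y^{(j)}]+O(b)\big)F_j.$$

Thus $F$ extends continuously across the real axis. By the theorems of Morera and Liouville it is constant.

At $v=0$, (6) gives $h^{(j)}(y,t)=F_j(0)h(y,t_0)$. Hence $h^{(1)}=F(\infty)h^{(2)}$. The first component reads $e^{X^{(1)}/2}\alpha^{(1)}=e^{X^{(2)}/2}\alpha^{(2)}$. Squaring and integrating from $-\infty$ gives $X^{(1)}=X^{(2)}$. So $F=I$ and $Z^{(1)}=Z^{(2)}$.

**Lifespan.** Let $Z$ be a solution on $\mathbb R\times[0,T')$. Put $\hat\alpha=e^{X/2}\alpha$, $\hat\beta=e^{-X/2}\beta$ and $\hat h=(\hat\alpha,-\hat\beta)^T$. By (5) and (6),

$$\hat h_t=\tfrac12Q\hat h,\qquad Q=\begin{pmatrix}\mathsf c&\mathsf a\\ \mathsf b&-\mathsf c\end{pmatrix}, \tag{19}$$

where

$$\mathsf a=\int_{-\infty}^\xi(\hat\alpha^2)_y\,d\xi',\qquad \mathsf b=\int_\xi^\infty(\hat\beta^2)_y\,d\xi',\qquad \mathsf c=n+X_t,\qquad \mathsf c_\xi=(\hat\alpha\hat\beta)_y.$$

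Let $B$ be the bounded operator with kernel $\frac12\hat\alpha_y(\xi)\hat\beta(\xi')$ for $\xi<\xi'$ and $\frac12\hat\beta_y(\xi)\hat\alpha(\xi')$ for $\xi>\xi'$. For $\xi<\xi'$, the kernel of $4(KB+B^TK)$ is

$$\mathsf a(\xi)\hat\beta(\xi)\hat\beta(\xi')+\big(\mathsf c(\xi')-\mathsf c(\xi)\big)\hat\alpha(\xi)\hat\beta(\xi')+\mathsf b(\xi')\hat\alpha(\xi)\hat\alpha(\xi').$$

By (19) this is the kernel of $-4K_t$. Thus

$$K_y=B+B^T,\qquad K_t=-KB-B^TK. \tag{20}$$

Let $K_0(y_0)f_0=vf_0$ with $\|f_0\|=1$ and any real $v$. Along the line $y=y_0+vt$, solve $Df=Bf$ with initial value $f_0$. By (20),

$$D\big((K-v)f\big)=-B^T(K-v)f,$$

so $Kf=vf$ along the whole line. Next, $D\|f\|^2=(K_yf,f)$. Differentiating (20) in $y$ gives

$$D(K_yf,f)=v(K_{yy}f,f)-2(B_yf,Kf)=0.$$

Therefore

$$\|f(t)\|^2=1+t\,(K_0'(y_0)f_0,f_0).$$

A nonzero solution of a linear equation with bounded coefficients cannot vanish. The right-hand side is thus positive for all $t<T'$, and so $T'\le T$. This completes the proof of Theorem 1. ∎

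For $\omega=0$ the energy is $\int\beta^2d\xi=2\operatorname{tr}K^2$. Then (20) gives the conservation law $\partial_t\operatorname{tr}K^2+\frac23\partial_y\operatorname{tr}K^3=0$, which remains valid through wave breaking.

## 6 Peakon solutions

Let $\omega=0$ and $q_0=\sum_{k=1}^Np_k(y)\delta(x-x_k(y))$. We assume that $x_1<\dots<x_N$ are smooth, and that the $p_k$ are smooth, bounded and nonzero, with arbitrary signs. Choose $X_0$ piecewise linear in $\xi$, with $X_0(k,y)=x_k(y)$ and slope one outside $[1,N]$. Theorem 1 applies to these data.

The operator $K_0$ has constant rank $N$ and simple nonzero eigenvalues $v_k^0(y)$. Constant rank implies $(K_0'f,f)=0$ on the kernel. So (7) becomes

$$\frac1T=\sup_{k,y}\big\{0,\ -(v_k^0)'(y)\big\}.$$

In (19) the matrix $Q$ is traceless and continuous in $\xi$, and $Q_\xi=(\hat h\hat h^\perp)_y$. Hence the quantities $\hat h^\perp\hat h_\xi$ and $\hat h(k+0)^\perp\hat h(k-0)$ do not depend on $t$.

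The first vanishes initially, so the nonzero vector $\hat h$ has constant direction between consecutive labels. On each such interval, either $e^{-x}w$ is constant, or $\alpha\equiv0$ and two peakons have collided. Away from collisions the solution is thus an $N$-peakon with $x_k=X(k)$.

The second quantity equals $-p_k\,\alpha(k+0)\alpha(k-0)$. Its conservation and $X_t=V$ give the peakon system of [6],

$$\partial_tx_k=U_y(x_k),\qquad \partial_tp_k=-p_k\langle U_{xy}\rangle(x_k), \tag{21}$$

where $\langle\cdot\rangle$ is the mean of the one-sided limits.

An eigenfunction for $v_k$ equals $C_\pm e^{\mp x/2}$ near $\pm\infty$. Put $\Gamma_k=C_+/C_-$. Transport the eigenfunction by $D\Psi=M\Psi$ along the line of speed $v_k$. Since $M(\pm\infty)=vX_yL_\infty$, we obtain $DC_\pm=\pm\frac12V(\pm\infty)C_\pm$. By (2), $D\Gamma_k=0$. The general solution is therefore determined by

$$v_k(y,t)=v_k^0(y_k),\qquad \Gamma_k(y,t)=\Gamma_k^0(y_k),\qquad y=y_k+t\,v_k^0(y_k). \tag{22}$$

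To recover the peakons, put

$$\lambda_k=-\frac1{2v_k},\qquad R_k=\Gamma_k\prod_{j\ne k}\Big(1-\frac{\lambda_k}{\lambda_j}\Big)^{-1},\qquad \Delta_j^l=\det\Big(\sum_k\lambda_k^{\,l+i+i'}R_k\Big)_{i,i'=0}^{j-1},$$

with $\Delta_0^l=1$. Away from collisions, the Stieltjes formulas of [2] read, in this normalization,

$$x_{N+1-j}=\ln\frac{\Delta_j^0}{\Delta_{j-1}^2},\qquad p_{N+1-j}=-\frac{\Delta_j^0\,\Delta_{j-1}^2}{\Delta_j^1\,\Delta_{j-1}^1}.$$

This solution contains $2N$ arbitrary functions. It is global for $t\ge0$ exactly when every $v_k^0$ is nondecreasing. By the symmetry $(y,t)\to(-y,-t)$, it exists for all real $t$ exactly when every $v_k^0$ is constant. In that case (22) gives $R_k=R_k(t+2\lambda_ky)$. The family found in [6] therefore consists precisely of the peakon solutions that exist for all real $t$.

The Hamiltonian formulation of (21) was left unresolved in [6]. It exists if $y$ is treated as a space variable. Let $E(x)=\frac12\operatorname{sgn}(x)(1-e^{-|x|})$ and

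$$\mathcal H=\frac12\int\sum_{k,l}p_l\big[p_k'E(x_l-x_k)-p_kx_k'E'(x_l-x_k)\big]dy,$$

where primes on $p_k$ and $x_k$ denote $y$-derivatives. Consider compactly supported variations. Since $E$ is odd, one integration by parts gives

$$\frac{\delta\mathcal H}{\delta p_l}=U_y(x_l),\qquad \frac{\delta\mathcal H}{\delta x_l}=p_l\langle U_{xy}\rangle(x_l).$$

So (21) is Hamiltonian for the canonical bracket $\{x_k(y),p_l(y')\}=\delta_{kl}\,\delta(y-y')$.

## References

[1] R. Camassa, D. Holm, Phys. Rev. Lett. 71 (1993) 1661–1664.

[2] R. Beals, D. Sattinger, J. Szmigielski, Adv. Math. 154 (2000) 229–257.

[3] A. Bressan, A. Constantin, Arch. Ration. Mech. Anal. 183 (2007) 215–239.

[4] H. Holden, X. Raynaud, Comm. Partial Differential Equations 32 (2007) 1511–1549.

[5] P. Clarkson, P. Gordoa, A. Pickering, Inverse Problems 13 (1997) 1463–1476.

[6] R. Ivanov, Equations of the Camassa–Holm hierarchy, arXiv:0908.2261.

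[7] F. Calogero, Lett. Nuovo Cimento 14 (1975) 443–447.

[8] O. Bogoyavlenskii, Russian Math. Surveys 45:4 (1990) 1–86.

[9] P. Estévez, J. Prada, J. Phys. A 38 (2005) 1287–1297; Theor. Math. Phys. 144 (2005) 1132–1137.

[10] P. Estévez, C. Sardón, arXiv:1506.07428.

[11] B. Xia, Z. Qiao, arXiv:1407.7398.

[12] X. Chang, X. Chen, X. Hu, arXiv:1411.4217.

[13] X. Li, K. Yan, T. Zhao, arXiv:2608.05334.

[14] J. M. Lee, arXiv:1710.05484.

[15] J. Eckhardt, A. Kostenko, Invent. Math. 204 (2016) 939–977.

[16] R. Ward, Phys. Lett. A 61 (1977) 81–82.

[17] V. Zakharov, S. Manakov, Funct. Anal. Appl. 19 (1985) 89–101.

[18] K. McLaughlin, P. Miller, Int. Math. Res. Pap. 2006, Art. 48673.

[19] A. Virozub, V. Matsaev, Funct. Anal. Appl. 8 (1974) 1–9; A. Markus, V. Matsaev, Integral Equations Operator Theory 16 (1993) 539–564.

[20] E. Mourre, Comm. Math. Phys. 78 (1981) 391–408.

[21] X. Zhou, SIAM J. Math. Anal. 20 (1989) 966–986.

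[22] E. Coddington, N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill, 1955.
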